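\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=red,linkcolor=red]{hyperref}

\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\ip}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\re}{\operatorname{Re}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Compact Operators on $A^p(\D^n)$]{Compact Operators on $A^p(\D^n)$ via Analytic Continuation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mitkovski and Wick that, for $1<p<\infty$, the compact operators on $A^p(\D^n)$ are the members of the Toeplitz algebra whose Berezin transform tends to zero at the boundary. We multiply the kernel of the operator by the $t$-th power of a M\"obius invariant function. For large $t$ the result is compact by a pointwise estimate. The identity theorem extends this to all $t>0$, and we let $t\to0$. No covering lemma, partition of unity or limit operator is needed.
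\end{abstract}

\maketitle

\section{Introduction and Statement of Main Results}

Write $v$ for Lebesgue measure on the unit polydisc $\D^n\subset\C^n$, scaled to have mass one. Fix $1<p<\infty$ and let $q$ be the conjugate exponent. The Bergman space $A^p$ consists of the holomorphic functions in $L^p:=L^p(\D^n;v)$. We put $\ip{f}{g}:=\int_{\D^n}f\overline{g}\,dv$ and
$$
K(z,w):=K_w(z):=\prod_{l=1}^n\frac{1}{(1-z_l\overline{w}_l)^2},\qquad
\Delta(z):=\prod_{l=1}^n\bigl(1-\abs{z_l}^2\bigr).
$$
The Bergman projection $Pf(z):=\ip{f}{K_z}$ is a bounded projection of $L^p$ onto $A^p$, so each $a\in L^\infty$ defines a bounded Toeplitz operator $T_af:=P(af)$ on $A^p$. The Toeplitz algebra $\TT_p$ is the norm closure in $\LL(A^p)$ of the finite sums of finite products of such operators. With $k_z^{(p)}:=\Delta(z)^{2/q}K_z$, the Berezin transform of $S\in\LL(A^p)$ is
$$
B(S)(z):=\ip{Sk_z^{(p)}}{k_z^{(q)}}=\frac{\ip{SK_z}{K_z}}{K(z,z)}.
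$$
The notation $z\to\partial\D^n$ refers to the whole topological boundary; it means $\Delta(z)\to0$.

Axler and Zheng \cite{AZ} discovered that the Berezin transform detects the compactness of finite sums of finite products of Toeplitz operators on $A^2(\D)$, and Engli\v{s} \cite{E} carried this over to bounded symmetric domains. Passing to the norm closure is a separate difficulty, since the sums of products that approximate $S$ need not inherit the vanishing of $B(S)$. Su\'arez \cite{Sua} overcame it on the unit ball; see \cite{MSW} for weighted spaces. The polydisc was treated by Mitkovski and Wick, and the purpose of this paper is to give a simpler proof of their result.

\begin{thm}[Mitkovski and Wick, \cite{MW}]
\label{Main}
For $1<p<\infty$ and $S\in\LL(A^p)$ the following are equivalent:
\begin{itemize}
\item[(i)] $S$ is compact;
\item[(ii)] $S\in\TT_p$, and $B(S)(z)\to0$ as $z\to\partial\D^n$.
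\end{itemize}
\end{thm}

Su\'arez's method was later shortened by Mitkovski and Wick \cite{MW2} for $p=2$, and by Isralowitz, Mitkovski and Wick \cite{IMW} for all $p$. The latter argument, written for the ball in terms of weakly localized operators, is the simplest earlier one that we know. Hagger \cite{Hag} treated bounded symmetric domains with band-dominated operators, and Li, Liu and Si \cite{LLS} recently treated the Siegel half-space. All of these proofs rest on a geometric theorem: for every $r$, the domain can be cut into pieces of uniformly bounded hyperbolic diameter whose $r$-neighborhoods overlap at most $N$ times, with $N$ independent of $r$. In \cite{IMW} one shows that Toeplitz operators satisfy uniform tail estimates and that these survive products. One then approximates $S$ by a sum of blocks attached to the pieces, and estimates the essential norm of that sum.

Here the covering, the blocks and the essential norm estimate are replaced by one formula. For $\re t>0$ we define the \emph{damped operator}
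\begin{equation}
\label{Def}
S_tf(z):=\int_{\D^n}m(z,w)^t\ip{SK_w}{K_z}f(w)\,dv(w),
\end{equation}
where
$$
m(z,w):=\prod_{l=1}^n\frac{(1-\abs{z_l}^2)(1-\abs{w_l}^2)}{\abs{1-z_l\overline{w}_l}^2}.
$$
We prove three facts about it.
\begin{itemize}
\item[(A)] The map $t\mapsto S_t\in\LL(L^p)$ is holomorphic, and $\norm{S_t}\le\norm{SP}$ for $t>0$.
\item[(B)] If $S\in\TT_p$, then $S_t\to SP$ in norm as $t\to0^+$.
\item[(C)] If $B(S)$ vanishes at the boundary, then $S_t$ is compact for $t\ge3$.
\end{itemize}
By (A), (C) and the identity theorem, $S_t$ is compact for all $t>0$, and then (B) shows that $S$ is compact. Fact (A) comes from the binomial series, while (B) and (C) come from pointwise comparison with a single positive kernel.

Several ingredients are borrowed. Approximation by positive definite Schur multipliers goes back to Haagerup \cite{Haa}. Holomorphic families of multipliers, and continuation from the parameters at which they decay quickly, come from the study of weak amenability; see De Canni\`ere and Haagerup \cite{DCH}, Pytlik and Szwarc \cite{PS}, and also Ozawa \cite{Oz}. Schur multipliers are also the usual way to prove that ghost operators on spaces with property A are compact, which is the analogue of Theorem \ref{Main} in coarse geometry; see \cite{RW}. R\u{a}dulescu \cite{Rad} used the positivity of the kernels $(1-z\overline{w})^{-t}$ in Berezin quantization. Schur's test was applied to the present problem already in \cite{AZ}, and Lemma \ref{OffDiag} is a version of the last step in \cite[Section 2]{IMW}. The implication (i)$\Rightarrow$(ii) is standard; compare \cite{E92}. What we believe to be new is the proof of (ii)$\Rightarrow$(i) through the family \eqref{Def}. None of the results of these papers is assumed.

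Section \ref{Prelim} collects classical estimates. Facts (A) and (B) are proved in Sections \ref{Family} and \ref{Approx}. Section \ref{Char} contains (C) and the proof of Theorem \ref{Main}.

We write $X\lesssim Y$ when $X\le CY$ with $C$ depending only on $n$ and the exponents involved, and $C_c$ for the continuous functions with compact support in $\D^n$.

\section{Preliminaries}
\label{Prelim}

Let $\varphi_z$ be the involution of $\D^n$ with components $(z_l-w_l)/(1-\overline{z}_lw_l)$. The usual identities for M\"obius maps of the disc give
\begin{equation}
\label{Inv}
m(z,w)=\Delta(z)\Delta(w)\abs{K(z,w)}=\Delta(\varphi_z(w)),\qquad m(\varphi_u(z),\varphi_u(w))=m(z,w).
\end{equation}
In particular $0<m\le1$ and $m(z,z)=1$. Since $\abs{K}\ge4^{-n}$, we have $\Delta(z)\Delta(w)\le4^nm(z,w)$. Replacing $z,w$ by $\varphi_u(z),\varphi_u(w)$ turns this into
\begin{equation}
\label{Triangle}
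m(z,u)\,m(u,w)\le4^n\,m(z,w).
\end{equation}

For $S\in\LL(A^p)$ put $K_S(z,w):=\ip{SK_w}{K_z}=(SK_w)(z)$, a holomorphic function of $(z,\overline{w})$. If $f\in C_c$, then $Pf=\int f(w)K_w\,dv(w)$ as an $A^p$-valued integral, and so
\begin{equation}
\label{Kernel}
SPf(z)=\int_{\D^n}K_S(z,w)f(w)\,dv(w).
\end{equation}
Thus $K_S$ determines $S$. Formula \eqref{Def} is likewise understood first for $f\in C_c$, and then extended to $L^p$ by continuity.

\subsection{Three Classical Inequalities}

The first is Schur's test \cite[Chapter 2]{Zhu}. A measurable symmetric kernel $H\ge0$ defines a bounded integral operator on $L^p$ if some positive function $h$ satisfies $\int H(z,w)h(w)^r\,dv(w)\le Ch(z)^r$ for $r=p$ and $r=q$.

The second is the estimate of Forelli and Rudin \cite[Theorem 1.12]{Zhu}, applied in each variable. For $b>-1$ and $c>0$,
\begin{equation}
\label{FR}
\int_{\D^n}\Delta(w)^b\abs{K(z,w)}^{\frac{2+b+c}{2}}\,dv(w)\lesssim\Delta(z)^{-c}.
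\end{equation}

The third is due to Marcinkiewicz and Zygmund \cite{MZ}. For $T\in\LL(L^p)$ and any countable family $\{f_\nu\}$ in $L^p$,
\begin{equation}
\label{MZ}
\Bigl\|\Bigl(\sum_\nu\abs{Tf_\nu}^2\Bigr)^{1/2}\Bigr\|_{L^p}\le\norm{T}\,\Bigl\|\Bigl(\sum_\nu\abs{f_\nu}^2\Bigr)^{1/2}\Bigr\|_{L^p}.
\end{equation}
For $N$ functions this follows by averaging $\norm{\sum\omega_\nu Tf_\nu}_{L^p}^p\le\norm{T}^p\norm{\sum\omega_\nu f_\nu}_{L^p}^p$ over unit vectors $\omega\in\C^N$, because by unitary invariance the average of $\abs{\sum\omega_\nu x_\nu}^p$ is a fixed multiple of $(\sum\abs{x_\nu}^2)^{p/2}$. Monotone convergence gives the general case.

\subsection{A Technical Lemma}

From now on $\delta:=\frac{1}{pq}$.

\begin{lm}
\label{Tech}
\leavevmode
\begin{itemize}
\item[(i)] The kernel $m^{-\delta}\abs{K}$ defines a bounded integral operator $R$ on $L^p$.
\item[(ii)] We have $\|k_z^{(p)}\|_{L^p}\lesssim1$, and $\abs{K_S}\lesssim\norm{S}m^{-2}\abs{K}$ for every $S\in\LL(A^p)$.
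\end{itemize}
\end{lm}

\begin{proof}
Let $s\in\{\frac1p,\frac1q\}$, so that $\delta<s<1-\delta$. By \eqref{FR} with $b=-\delta-s$ and $c=s-\delta$,
$$
\int_{\D^n}\frac{\abs{K(z,w)}}{m(z,w)^{\delta}}\,\Delta(w)^{-s}\,dv(w)
=\Delta(z)^{-\delta}\int_{\D^n}\frac{\abs{K(z,w)}^{1-\delta}}{\Delta(w)^{\delta+s}}\,dv(w)\lesssim\Delta(z)^{-s}.
$$
Schur's test with $h=\Delta^{-\delta}$ gives (i).

The first claim in (ii) is \eqref{FR} with $b=0$ and $c=2p-2$. Using it for both $p$ and $q$, we get
$$
\abs{K_S(z,w)}\lesssim\norm{S}\Delta(z)^{-2/p}\Delta(w)^{-2/q}.
$$
Also $\abs{K(z,w)}$ is at most $4^n\Delta(z)^{-2}$ and at most $4^n\Delta(w)^{-2}$, whence
$$
\abs{K(z,w)}\le4^n\Delta(z)^{-2/q}\Delta(w)^{-2/p}.
$$
Multiplying the two estimates and using \eqref{Inv} gives $\abs{K_S}\abs{K}\lesssim\norm{S}m^{-2}\abs{K}^2$.
\end{proof}

\section{A Holomorphic Family of Operators}
\label{Family}

\begin{prop}
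\label{PropA}
Let $S\in\LL(A^p)$ and $\sigma:=\re t>0$. Then $S_t$ is bounded on $L^p$, with
\begin{equation}
\label{Bound}
\norm{S_t}\le C(t)\norm{SP},\qquad C(t):=\left(\frac{\Gamma(\sigma)}{\abs{\Gamma(t)}}\right)^{2n}.
\end{equation}
The map $t\mapsto S_t$ is holomorphic from the right half-plane into $\LL(L^p)$.
\end{prop}

\begin{proof}
For $\abs{x}<1$ we have $\abs{1-x}^{-2t}=(1-x)^{-t}(1-\overline{x})^{-t}$ and
$$
(1-x)^{-t}=\sum_{j=0}^\infty c_j(t)x^j,\qquad c_j(t):=\frac{\Gamma(j+t)}{j!\,\Gamma(t)}.
$$
For a pair of multi-indices $\nu=(\beta,\gamma)$ set $e_\nu(z):=z^\beta\overline{z}^\gamma$ and $c_\nu(t):=\prod_{l=1}^nc_{\beta_l}(t)c_{\gamma_l}(t)$. Taking $x=z_l\overline{w}_l$ and multiplying over $l$, we obtain
\begin{equation}
\label{Series}
m(z,w)^t=\Delta(z)^t\Delta(w)^t\sum_\nu c_\nu(t)\,e_\nu(z)\overline{e_\nu(w)},
\end{equation}
with absolute and uniform convergence on compact subsets of $\D^n\times\D^n$. Note that $c_\nu(\sigma)>0$, and that $\abs{c_\nu(t)}\le C(t)c_\nu(\sigma)$ because $\abs{\Gamma(j+t)}\le\Gamma(j+\sigma)$.

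Given $f,g\in C_c$, define
$$
f_\nu:=c_\nu(\sigma)^{1/2}\Delta^{t}\,\overline{e_\nu}\,f,\qquad
g_\nu:=c_\nu(\sigma)^{1/2}\Delta^{\overline{t}}\,\overline{e_\nu}\,g.
$$
Formula \eqref{Series} for $m(z,z)^\sigma=1$ says that $\sum\abs{f_\nu}^2=\abs{f}^2$ and $\sum\abs{g_\nu}^2=\abs{g}^2$. Inserting \eqref{Series} into \eqref{Def} and using \eqref{Kernel}, we find
$$
\ip{S_tf}{g}=\sum_\nu\frac{c_\nu(t)}{c_\nu(\sigma)}\ip{SPf_\nu}{g_\nu}.
$$
The Cauchy--Schwarz inequality in $\nu$, followed by H\"older's inequality and \eqref{MZ}, gives
$$
\abs{\ip{S_tf}{g}}\le C(t)\int_{\D^n}\Bigl(\sum_\nu\abs{SPf_\nu}^2\Bigr)^{1/2}\abs{g}\,dv\le C(t)\norm{SP}\norm{f}_{L^p}\norm{g}_{L^q}.
$$
This proves \eqref{Bound}.

For $f,g\in C_c$ the function $t\mapsto\ip{S_tf}{g}$ is holomorphic, by differentiation under an integral over a compact set. As $C(t)$ is locally bounded, the same holds for all $f\in L^p$ and $g\in L^q$ by density. Finally, an operator-valued function that is holomorphic in this weak sense is holomorphic in norm \cite[Theorem III.3.12]{Kato}.
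\end{proof}

\section{Approximation by Damped Operators}
\label{Approx}

For real $t$ we have $C(t)=1$. This is what lets us pass to the norm closure in the definition of $\TT_p$.

\begin{prop}
\label{PropB}
If $S\in\TT_p$, then $\norm{S_t-SP}\to0$ as $t\to0^+$.
\end{prop}

\begin{proof}
By \eqref{Bound}, the linear maps $S\mapsto S_t-SP$ with $t>0$ have norm at most $2\norm{P}$. The operators for which the conclusion holds therefore form a closed subspace of $\LL(A^p)$, and we may assume that $S=T_{a_1}\cdots T_{a_k}$ with all $\abs{a_i}\le1$. Writing $u^0=z$ and $u^{k+1}=w$, we then have
$$
\abs{K_S(z,w)}=\abs{(SK_w)(z)}\le\int_{(\D^n)^k}\prod_{i=0}^k\abs{K(u^i,u^{i+1})}\,dv(u^1)\cdots dv(u^k).
$$
By \eqref{Triangle}, $m(z,w)^{-\delta}\le4^{nk\delta}\prod_{i=0}^km(u^i,u^{i+1})^{-\delta}$. Hence $m^{-\delta}\abs{K_S}$ is at most $4^{nk\delta}$ times the kernel of $R^{k+1}$, where $R$ is the operator of Lemma \ref{Tech}. Now $SP-S_t$ has kernel $(1-m^t)K_S$, and
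$$
0\le1-m^t\le t\log\frac1m\le\frac{t}{\delta}\,m^{-\delta}.
$$
Consequently $\norm{SP-S_t}\le t\,\delta^{-1}4^{nk\delta}\norm{R}^{k+1}$, which tends to $0$.
\end{proof}

\section{Characterization of the Compact Operators on \texorpdfstring{$A^p$}{the Bergman Space}}
\label{Char}

The next two statements do not require $S$ to lie in $\TT_p$.

\begin{lm}
\label{OffDiag}
Let $S\in\LL(A^p)$ satisfy $B(S)(z)\to0$ as $z\to\partial\D^n$. Then the function
$$
\eta(z):=\sup_{w\in\D^n}m(z,w)^3\,\frac{\abs{K_S(z,w)}}{\abs{K(z,w)}}
$$
is bounded and tends to $0$ as $z\to\partial\D^n$.
\end{lm}

\begin{proof}
The function $F:=K_S/K$ is holomorphic in $(z,\overline{w})$, and $F(z,z)=B(S)(z)$. By Lemma \ref{Tech}, $\abs{F}\le Mm^{-2}$ for a constant $M$, so $\eta\le M$.

Let $z^j\to\partial\D^n$ and put $F_j(\xi,\zeta):=F(\varphi_{z^j}(\xi),\varphi_{z^j}(\zeta))$. By \eqref{Inv} we still have $\abs{F_j}\le Mm^{-2}$, so the $F_j$ form a normal family of holomorphic functions of $(\xi,\overline{\zeta})$. For fixed $\xi$,
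$$
\Delta(\varphi_{z^j}(\xi))=\Delta(z^j)\Delta(\xi)\abs{K(z^j,\xi)}\to0,
$$
and so $F_j(\xi,\xi)=B(S)(\varphi_{z^j}(\xi))\to0$. Thus every subsequential limit $G$ vanishes on the diagonal. The Taylor coefficients of $G$ at the origin are multiples of the derivatives $\partial^\beta\overline{\partial}{}^\gamma$ of $G(\xi,\xi)$ at $\xi=0$, so $G\equiv0$. Hence $F_j\to0$ uniformly on compact sets.

The substitution $w=\varphi_{z^j}(\zeta)$ gives
$$
\eta(z^j)=\sup_{\zeta\in\D^n}\Delta(\zeta)^3\abs{F_j(0,\zeta)}.
$$
Since $m(0,\zeta)=\Delta(\zeta)$, the expression under the supremum is at most $M\epsilon$ where $\Delta(\zeta)<\epsilon$. On the compact set $\{\Delta\ge\epsilon\}$ it tends to $0$ uniformly. As $\epsilon>0$ is arbitrary, $\eta(z^j)\to0$.
\end{proof}

\begin{prop}
\label{PropC}
Let $S\in\LL(A^p)$ satisfy $B(S)(z)\to0$ as $z\to\partial\D^n$. Then $S_t$ is compact on $L^p$ whenever $\re t>0$.
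\end{prop}

\begin{proof}
First let $t\ge3$ be real, so that the kernel of $S_t$ is bounded in modulus by $\eta(z)\abs{K(z,w)}$. Let $\chi_\epsilon$ be multiplication by the indicator function of $\{\Delta\ge\epsilon\}$. The operator $\chi_\epsilon S_t$ has a bounded kernel. It therefore maps a weakly null sequence in $L^p$ to a uniformly bounded sequence that tends to $0$ pointwise, and hence in norm. Since $L^p$ is reflexive, $\chi_\epsilon S_t$ is compact. As $\abs{K}\le m^{-\delta}\abs{K}$, Lemmas \ref{Tech} and \ref{OffDiag} give
$$
\norm{S_t-\chi_\epsilon S_t}\le\norm{R}\sup_{\Delta(z)<\epsilon}\eta(z)\to0\quad\textnormal{as }\epsilon\to0.
$$
So $S_t$ is compact for $t\ge3$.

Now let $\Lambda$ be a bounded linear functional on $\LL(L^p)$ that annihilates the compact operators. By Proposition \ref{PropA}, $\Lambda(S_t)$ is holomorphic for $\re t>0$. It vanishes on $[3,\infty)$, and so it vanishes identically. The compact operators form a closed subspace, so the Hahn--Banach theorem shows that every $S_t$ is compact.
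\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Assume (ii). By Propositions \ref{PropB} and \ref{PropC}, $SP$ is a norm limit of compact operators on $L^p$. Its restriction to $A^p$, which is $S$, is therefore compact.

Assume (i). As $z\to\partial\D^n$, the functions $k_z^{(p)}$ stay bounded in $L^p$ and tend to $0$ uniformly on compact sets, so they tend to $0$ weakly. Hence $\abs{B(S)(z)}\lesssim\|Sk_z^{(p)}\|_{L^p}\to0$.

It remains to see that $S\in\TT_p$. Choose finite rank operators $E_j$ on $L^p$ tending strongly to the identity, for instance averages over finer and finer finite partitions. Since $S$ is compact, $PE_jS\to S$ in norm. Every functional on $A^p$ has the form $\ip{\cdot}{g}$ with $g\in L^q$, and $g$ may be replaced by $Pg\in A^q$. So $PE_jS$ is a finite sum of operators $f\otimes g:=\ip{\cdot}{g}f$ with $f\in A^p$ and $g\in A^q$. As polynomials are dense in both spaces, we need only show that $f\otimes g\in\TT_p$ for polynomials $f$ and $g$.

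Write the polynomial $1/K(z,w)$ as $\sum_\beta\lambda_\beta z^\beta\overline{w}^\beta$. For any polynomial $h$ the reproducing property gives $T_{\overline{h}}K_w=\overline{h(w)}K_w$. It follows that
\begin{equation}
\label{RankOne}
f\otimes g=\sum_\beta\lambda_\beta\,T_{z^\beta f}\,T_{\overline{z^\beta g}}\,.
\end{equation}
Indeed, both sides send $K_w$ to $\overline{g(w)}f$ for every $w$, so they agree by \eqref{Kernel}. The right side lies in $\TT_p$.
\end{proof}

\section{Concluding Remarks}

The proof also covers the weighted theorem stated at the end of \cite{MW}, in which $v$ carries the weight $\prod_l(1-\abs{z_l}^2)^{\alpha_l}$ with $\alpha_l>-1$. One takes $K(z,w)=\prod_l(1-z_l\overline{w}_l)^{-2-\alpha_l}$ and keeps the same $m$. The computations in Lemma \ref{Tech}, made one variable at a time, give (i) with $\delta=\min_l(1+\alpha_l)/(pq)$ and $h(z)=\prod_l(1-\abs{z_l}^2)^{-(1+\alpha_l)/(pq)}$. They give the kernel bound in (ii) with $m^{-N}$ in place of $m^{-2}$, where $N=2+\max_l\alpha_l$. In Section \ref{Char} the exponent $3$ becomes $N+1$. The sum \eqref{RankOne} may now be infinite, but it converges in norm because $\sum\abs{\lambda_\beta}<\infty$.

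The covering arguments do yield things that we have not tried to recover. They give two-sided estimates for the essential norm, which in \cite{MW} are the route to Theorem \ref{Main} and which our proof bypasses. They also apply to irreducible bounded symmetric domains of higher rank \cite{Hag}. There the small positive powers of the Bergman kernel are not positive definite \cite{FK}, so the proof of Proposition \ref{PropA} does not carry over.

\end{document}
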